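\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{metatheorem}[theorem]{Metatheorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{metadefinition}[theorem]{Metadefinition}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\def\P{\mathrm{P}}
\def\TC{\mathrm{TC}}
\def\Field{\mathrm{Field}}
\def\Lex{\mathrm{Lex}}
\def\Seg{\mathrm{Seg}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\VN{\mathcal{VN}}
\def\Z{\mathcal{Z}}
\def\SUB{\mathcal{SUB}}
\def\ACK{\mathcal{ACK}}
\def\E{\mathbf{E}}
\def\K{\mathbf{K}}

\title{Natural Number Systems with \\ Prescribed Closure Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mayberry and Pettigrew proved that, in their finitary set theory, every regular arithmetical function $\varphi$ is maximally powerful in some natural number system: the system is closed under $\varphi$, and under nothing that outgrows all the iterates of $\varphi$. We give a short proof, using a system whose $i$th term is the set of all $i$-element subsets of a suitable set. The same method proves the theorem for their own system $\ACK_\varphi$. We also derive from a single statement their results that there are systems of incomparable lengths and that no system counts every set.
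\end{abstract}

Euclidean Arithmetic ($EA$) is Mayberry's theory of finite sets \cite{jm}, in which sets may be formed only by means of bounded formulas. Dedekind's proof that all simply infinite systems are isomorphic \cite{rd} is not available in it, and one such system may be closed under exponentiation while another is not even closed under addition. The study of these systems by Mayberry and Pettigrew \cite{mp} culminates in the theorem that closure can be prescribed: for each regular function $\varphi$ there is a system $\ACK_\varphi$ in which $\varphi$ is maximally powerful.

Their proof passes through three auxiliary systems: the cumulative hierarchy, the lexicographic hierarchy and the Ackermann system. It shows that the first two have the same length and that the third is closed under exponentiation. It then selects blocks of Ackermann terms by a recursion along the cumulative hierarchy, concatenates them, and estimates their ranks with a local rank function.

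We shall instead count with the subsets of a set $A$, letting the collection of its $i$-element subsets stand for $i$. When the count reaches the size of $A$, we exchange $A$ for a copy of $\varphi(A)$ that has $A$ in its transitive closure, and carry on. One exchange takes the count from $|A|$ to $\varphi(|A|)$, so the system is closed under $\varphi$. A term of the theory can perform only a fixed number of exchanges, so it is closed under nothing stronger. No auxiliary system, recursion or rank function is involved.

Sections \ref{theory} and \ref{systems} fix the setting, and Section \ref{meta} proves the two metatheorems we need. Section \ref{lengths}, on which nothing else depends, deals with lengths. Section \ref{subsets} carries out the argument just described. Section \ref{ack}, which is independent of it, treats $\ACK_\varphi$ itself, so that the theorem is also obtained exactly as stated in \cite{mp}. We take our definitions from that paper, but assume only the elementary facts listed in Section \ref{theory}.

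\section{The theory $EA$}\label{theory}

The terms of the free variable theory $EA_0$ are built from variables and $\varnothing$ by pairing, power set ($\P$), union ($\bigcup$), epsilon fan ($\epsilon$), comprehension $\{y\in s:\Phi\}$ and replacement $\{r:y\in s\}$. Here $\Phi$ is a formula of $EA_0$, and so has only bounded quantifiers. The epsilon fan $\epsilon(x)$ is the set of non-empty linear orderings $[y_1,\cdots,y_k]$ with $x\ni y_1\ni\cdots\ni y_k$. It yields a term for $\TC(x)$, the least transitive set including $x$. The axioms are the defining axioms of these operations, Extensionality, Dedekind Finiteness and Foundation. We use the last in the form
\[
x\notin\TC(x).
\]
$EA_1$ adds first-order logic but no new terms. A \emph{global function} is one given by a term, which we always take to be without parameters. Except in Section \ref{lengths}, we argue in $EA_1$, and hypotheses about global functions are understood to be provable there. Boldface letters denote natural numbers of the metatheory.

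Following Kuratowski \cite{kk}, we identify a linear ordering $L=[t_1,\cdots,t_k]$ with $\{\{t_1\},\{t_1,t_2\},\cdots,\{t_1,\cdots,t_k\}\}$. Its field is then $\bigcup L$, its size is its length, and $\subseteq$ between orderings means `is an initial segment of'. Note that
\begin{equation}\label{field}
\mbox{if }\Field(L)\subseteq T,\mbox{ then }L\in\P^2(T).
\end{equation}

We take for granted the elementary development of $EA$ (see \cite{jm}): sizes of sets are linearly ordered and obey the usual laws of addition, subtraction and exponentiation; induction for $EA_0$ formulas holds on sizes and along linear orderings; and terms are available for Cartesian products, for definitions by cases, and for arranging a set in a total order given by an $EA_0$ formula.

We write $|A|$ for the size of $A$, and $i,j,k,\cdots$ for sizes.\footnote{Sizes are not new objects: a size is a set, considered up to bijection. Quantifiers over sizes $i\leq|S|$ are quantifiers over $\P(S)$, and so are bounded. To count such sizes is to count the corresponding classes of equinumerous subsets of $S$.} A global function $\varphi$ is \emph{arithmetical} if $|\varphi(A)|$ depends only on $|A|$, and we then write $\varphi(|A|)$ for this size.

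\section{Natural number systems and closure}\label{systems}

\begin{definition}
Given an initial term $a$ and a global function $\sigma$, the \emph{numbers} they generate are the empty ordering $[\,]$ and the linear orderings $[t_1,\cdots,t_k]$ with $t_1=a$ and $t_{i+1}=\sigma(t_i)$ for $1\leq i<k$. These form a \emph{natural number system} if $\sigma(t_k)$ is never among $t_1,\cdots,t_k$.
\end{definition}
By induction, the shorter of any two numbers of a system is an initial segment of the longer. Examples are the von Neumann system $\VN$ and the Zermelo system $\Z$, generated from $\varnothing$ by $x\mapsto x\cup\{x\}$ and $x\mapsto\{x\}$ respectively.

\begin{metadefinition}\label{maxdef}
Let $\M$ and $\N$ be natural number systems and let $\varphi$ be arithmetical.
\begin{enumerate}
\item[\emph{(a)}] $\N$ \emph{measures} $\M$ if some global function takes each number of $\M$ to a number of $\N$ of the same length.
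\item[\emph{(b)}] $\N$ is \emph{closed under} $\varphi$ if some global function takes each number $L$ of $\N$ to a number of $\N$ of length $\varphi(|L|)$.
\item[\emph{(c)}] $\varphi$ is \emph{maximally powerful} in $\N$ if $\N$ is closed under $\varphi$ and, for every arithmetical $\psi$ under which $\N$ is closed, there are $\mathbf{n}$ and $\mathbf{M}$ such that
\[
EA_1\vdash\forall L[\,L\mbox{ in }\N\ \&\ \mathbf{M}\leq|L|\ .\supset.\ \psi(|L|)<\varphi^{\mathbf{n}}(|L|)\,].
\]
\end{enumerate}
\end{metadefinition}
For (b) it is enough to produce a number $L^*$ of length \emph{at least} $\varphi(|L|)$, since we may then pass to its initial segment $\{x\in L^*:|x|\leq\varphi(|L|)\}$.

\begin{definition}\label{regular}
An arithmetical function $\varphi$ is \emph{regular above} $\K$ if, whenever $\K\leq x\leq y$,
\[
\mathrm{(i)}\ \ x<\varphi(x);\qquad
\mathrm{(ii)}\ \ \varphi(x)-x\leq 2^y-y;\qquad
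\mathrm{(iii)}\ \ \varphi(x)\leq\varphi(y).
\]
\end{definition}

\section{Two metatheorems}\label{meta}

The first is a version of the Global Function Bounding Lemma of \cite{mp}. We state it for an arbitrary transitive set, so that bounds compose.

\begin{metatheorem}[Bounding Lemma]
For each term $s(\vec x)$ there is $\mathbf{c}$ such that $EA_1$ proves: if $T$ is transitive and contains each of $\vec x$, then $s(\vec x)\in\P^{\mathbf{c}}(T)$.
\end{metatheorem}
\emph{Proof}: We use induction on $s$. If $T$ is transitive, then $\P(T)$ is transitive and includes $T$, so a bound may always be increased. Variables have bound 0, and $\varnothing$ has bound 1.

Suppose that $\vec x$ and the values $u,v$ of subterms lie in $U=\P^{\mathbf{a}}(T)$. Then $\{u,v\}$, $\bigcup u$ and every subset of $u$ lie in $\P(U)$; $\P(u)$ lies in $\P^2(U)$; and $\epsilon(u)$ lies in $\P^3(U)$, by (\ref{field}). Finally, if $r(y,\vec x)$ has bound $\mathbf{b}$, then, as $u\subseteq U$, the set $\{r(y,\vec x):y\in u\}$ lies in $\P^{\mathbf{b}+1}(U)$. \hfill$\Box$\medskip

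From now on, $\varphi$ is an arithmetical function satisfying clauses (i) and (iii) of Definition \ref{regular}. Fix a number $\E$ of the metatheory that provably exceeds $\varphi(0),\cdots,\varphi(\K)$. There is one, by the Bounding Lemma for closed terms with $T=\varnothing$. Then $\E>\K$, and
\begin{equation}\label{mono}
\mbox{if }\E\leq a\mbox{ and }k\leq a,\mbox{ then }a<\varphi(a)\mbox{ and }\varphi(k)\leq\varphi(a).
\end{equation}
(When $k<\K$, the last inequality holds because $\varphi(k)<\E$.)

Mayberry and Pettigrew obtain maximality from the fact that a term can raise rank by only a fixed amount. The second metatheorem puts this idea in a form that needs no ranks.

\begin{metatheorem}[Descent Lemma]
Let $\N$ be a natural number system closed under $\varphi$. Suppose that, for some $\mathbf{d}\geq1$, the following is provable of all its numbers $[t_1,\cdots,t_m]$:
\begin{equation}\tag{D}
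\mbox{if }\E\leq k\mbox{ and }j=\varphi^{\mathbf{d}}(k)\leq m,\mbox{ then }t_1,\cdots,t_k\in\TC(t_j).
\end{equation}
Then $\varphi$ is maximally powerful in $\N$.
\end{metatheorem}
\emph{Proof}: Let $\eta$ witness the closure of $\N$ under $\psi$, and let $\mathbf{c}$ be the bound that the Bounding Lemma gives for $\eta$. Let $L$ be a number of length $k\geq\E$, and put $k_{\mathbf{r}}=\varphi^{\mathbf{dr}}(k)$. We show that $\psi(k)<k_{\mathbf{c}+3}$.

Suppose not. Then $\eta(L)=[t_1,\cdots,t_m]$ with $m\geq k_{\mathbf{c}+3}$, and $L=[t_1,\cdots,t_k]$. Write $y_{\mathbf{r}}$ for the term in position $k_{\mathbf{r}}$, and put $T=\TC(y_1)$. By (D) and (\ref{field}), $L\in\P^2(T)$. Hence $\eta(L)$ lies in the transitive set $\P^{\mathbf{c}+2}(T)$, and so does its term $y_{\mathbf{c}+3}$.

Now (D) also gives $y_{\mathbf{r}}\in\TC(y_{\mathbf{r}+1})$. So, for transitive $U$, if $y_{\mathbf{r}+1}\in\P(U)$, then $y_{\mathbf{r}}\in U$. Applying this $\mathbf{c}+2$ times, we reach $y_1\in T=\TC(y_1)$, contrary to Foundation. \hfill$\Box$

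\section{Comparing lengths with $\VN$ and $\Z$}\label{lengths}

Popham \cite{sp} showed by a model-theoretic argument that neither of $\VN$ and $\Z$ measures the other (see also \cite{rp}). Mayberry and Pettigrew reproved this syntactically, and proved separately that no system counts all sets. Their arguments rest on a Splitting Lemma, whose content is the identity $\P(U)\cap\P(W)=\P(U\cap W)$. We use the same idea, but need to use it only once.

\begin{metatheorem}
No natural number system measures both $\VN$ and $\Z$. In particular, neither of these measures the other, and there is no system $\N$ for which a global function provably takes every set to a number of $\N$ of the same size.
\end{metatheorem}
\emph{Proof}: Suppose $\N$ measures both. We work in the hereditarily finite sets of the metatheory, which form a model of $EA_1$. Let $U$ and $W$ be the fields of the numbers of length $\mathbf{n}$ in $\VN$ and $\Z$. They are transitive, and $U\cap W\subseteq\{\varnothing,\{\varnothing\}\}$. By (\ref{field}) and the Bounding Lemma, there is $\mathbf{c}$, independent of $\mathbf{n}$, such that the unique number of $\N$ of length $\mathbf{n}$ lies in
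\[
\P^{\mathbf{c}}(U)\cap\P^{\mathbf{c}}(W)=\P^{\mathbf{c}}(U\cap W)\subseteq\P^{\mathbf{c}}(\{\varnothing,\{\varnothing\}\}).
\]
But a finite set cannot contain orderings of every length. The other assertions follow, since each system measures itself, and a system that counted every set would measure every system. \hfill$\Box$

\section{Systems based on subsets}\label{subsets}

Write $\binom{A}{i}$ for the set of $i$-element subsets of $A$.\footnote{To let this set stand for $i$ is to use the Frege--Russell definition of number inside $A$. The same device underlies the local cardinals of \cite{jm} and \cite{mp}.} Put
\[
A'=_{\mathrm{df.}}\varphi(A)\times\{\P^2(A)\}.
\]
If $|A|\geq\E$, then $|A'|=\varphi(|A|)>|A|$. In particular $A'$ is non-empty, so $\P^2(A)\in\TC(A')$. Since $A\in\{A\}\in\P^2(A)$, it follows that
\begin{equation}\label{tag}
\P^2(A)\subseteq\TC(A')\quad\mbox{and}\quad\TC(A)\subseteq\TC(A').
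\end{equation}

\begin{definition}
$\SUB_\varphi$ is generated from $\binom{A_1}{1}$, where $A_1$ is the von Neumann numeral for $\E$, by
\[
\sigma(t)=_{\mathrm{df.}}\{y\in\P(C(t)):(\exists x\in t)\,|y|=|x|+1\},
\]
where $C(t)$ is $(\bigcup t)'$ if $\bigcup t\in t$, and $\bigcup t$ otherwise.
\end{definition}
If $1\leq i\leq|A|$, the union of $\binom{A}{i}$ is $A$. So $\sigma$ acts as follows:
\begin{equation}\label{succ}
\binom{A}{i}\mapsto\binom{A}{i+1}\ \mbox{ if }i<|A|;\qquad
\binom{A}{i}\mapsto\binom{A'}{i+1}\ \mbox{ if }i=|A|.
\end{equation}

\begin{theorem}\label{main}
Suppose $\varphi$ is regular above $\K$, or merely satisfies clauses \emph{(i)} and \emph{(iii)} of Definition \ref{regular}. Then $\SUB_\varphi$ is a natural number system in which $\varphi$ is maximally powerful.
\end{theorem}
\emph{Proof}: Given a number $[t_1,\cdots,t_m]$, put $t_{m+1}=\sigma(t_m)$ and $A_i=\bigcup t_i$. We claim that, for $1\leq i\leq m+1$,
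\begin{equation}\label{inv}
t_i=\binom{A_i}{i}\quad\mbox{and}\quad\max(i,\E)\leq|A_i|\leq\varphi(\max(i,\E)).
\end{equation}
This holds for $i=1$. Suppose it holds for $i$, and apply (\ref{succ}) and (\ref{mono}). If $i<|A_i|$, then $A_{i+1}=A_i$ and the inequalities persist. If $i=|A_i|$, then $i\geq\E$ and $A_{i+1}=A_i'$, whose size $\varphi(i)$ lies between $i+1$ and $\varphi(i+1)$. This proves the claim. Each $t_i$ is thus a non-empty set of $i$-element sets, so $t_{m+1}$ differs from all its predecessors, and $\SUB_\varphi$ is a natural number system.\medskip

\noindent\textbf{Closure.} Given a number $L=[t_1,\cdots,t_k]$, put $A=\bigcup t_k$. Append to $L$, in order of increasing $i$, the sets
\[
\binom{A}{i}\ \mbox{ for }k<i\leq|A|,\qquad\binom{A'}{i}\ \mbox{ for }|A|<i\leq|A'|.
\]
These are collected by replacement over $\P(A)$ and $\P(A')$, so the result is a global function of $L$. By (\ref{succ}) it is a number, and by (\ref{mono}) its length $\varphi(|A|)$ is at least $\varphi(k)$. If $L$ is empty, we extend $[t_1]$ instead, and obtain length $\varphi(\E)\geq\varphi(0)$.\medskip

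\noindent\textbf{Maximality.} We verify (D) with $\mathbf{d}=2$. Let $k\geq\E$, $j=\varphi^2(k)\leq m$ and $1\leq i\leq k$. By (\ref{inv}) and (\ref{mono}), $|A_i|\leq\varphi(k)<j$. So $A_i$ has been exchanged for $A_i'$ by position $j$, and (\ref{tag}) gives
\[
t_i\in\P^2(A_i)\subseteq\TC(A_i')\subseteq\TC(A_j)\subseteq\TC(t_j).
\]
The Descent Lemma now applies. \hfill$\Box$

\section{Systems based on lexicographic orderings}\label{ack}

The terms of $\ACK_\varphi$ are initial segments of Ackermann's enumeration of the hereditarily finite sets \cite{wa}. The choice of these segments, and the use of lexicographic orderings to describe them, are due to Mayberry and Pettigrew. We can dispense with their auxiliary systems because we need only one property of such a segment $l$, namely that $l\subseteq\Lex(l)$.

Given a linear ordering $l$, let $\Lex(l)$ be the ordering of $\P(\Field(l))$ in which $X$ precedes $Y$ when the $l$-last point at which they differ belongs to $Y$. It has length $2^{|l|}$. If $u$ is an initial segment of $l$, the subsets of $\Field(u)$ come first in $\Lex(l)$, in the order $\Lex(u)$. Thus
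\begin{equation}\label{lex}
\mbox{if }u\subseteq l,\mbox{ then }\Lex(u)\subseteq\Lex(l).
\end{equation}
Call $l$ an \emph{Ackermann ordering} if $l\subseteq\Lex(l)$. The empty ordering is one. If $l$ is one, then so is $\Lex(l)$, by (\ref{lex}). So is every initial segment $u$ of $l$, since $u$ and $\Lex(u)$ are both initial segments of $\Lex(l)$, and $u$ is the shorter. In particular, the orderings $l_i$ of \cite{mp}, which are the initial segments of length $i$ of the iterates of $\Lex$ on $[\,]$, are Ackermann orderings.

Now suppose that $\varphi$ is regular above $\K$.

\begin{definition}
A \emph{stage} is a pair of sizes occurring in a finite sequence that begins with $(\E,\E)$ and proceeds by $(e,h)\mapsto(2^e,\varphi(h))$. The class $I$ consists of the sizes less than $\E$ and, for each stage $(e,h)$, the sizes $i$ with $e\leq i<e+\varphi(h)-h$.
\end{definition}
The system $\ACK_\varphi$ of \cite{mp} runs through the $l_i$ with $i$ in $I$, in increasing order.\footnote{In the notation of \cite{mp}, $\E$ is the tower $\mathbf{2_N}$, our stages are the pairs $(\mathbf{2}_{\mathbf{N}+n},h_n)$, and the interval attached to such a pair indexes the terms added at Stage $n+1$. Our argument works for any $\E$ chosen as in Section \ref{meta}.} The next lemma allows us to write down its successor function directly.

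\begin{lemma}\label{stages}
Being a stage and belonging to $I$ are expressed by $EA_0$ formulas. Moreover:
\begin{enumerate}
\item[\emph{(a)}] If $(e,h)$ is a stage, then $\E\leq h\leq e$, $e$ is in $I$, and exactly $h$ members of $I$ are less than $e$.
\item[\emph{(b)}] For each size $p$ there is a first stage $(e,h)$ with $e>p$, and it satisfies $e\leq\max(\E,2^p)$.
\end{enumerate}
\end{lemma}
\emph{Proof}: If $\E\leq h\leq e$, then clauses (i) and (ii) of regularity give
\[
e<e+\varphi(h)-h\leq2^e,
\]
and hence $\E\leq\varphi(h)\leq2^e$. So $\E\leq h\leq e$ holds throughout any sequence of stages. The sequence leading to $(e,h)$ can therefore be represented by a linear ordering of pairs of subsets of any set of size $e$, and this bounds the quantifiers in both definitions. By induction, any two such sequences agree as far as both extend.

The displayed inequalities show that the members $i$ of $I$ with $e\leq i<2^e$ are exactly those of the interval attached to $(e,h)$. They include $e$, and there are $\varphi(h)-h$ of them, so (a) follows by induction. For (b), take $(\E,\E)$ if $p<\E$. Otherwise take the stage that follows the last one with $e\leq p$. \hfill$\Box$\medskip

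The least member of $I$ above $p$ is thus at most $2^p$: it is $p+1$ if $p<\E$, and otherwise (a) and (b) apply. So we may define a global function on orderings by
\[
\tau(l)=_{\mathrm{df.}}\mbox{the shortest }u\subseteq\Lex(l)\mbox{ that is an ordering with }|u|>|l|\mbox{ and }|u|\mbox{ in }I.
\]
If $l$ is an Ackermann ordering, $\tau(l)$ is an Ackermann ordering that properly extends it. Hence $\tau$ generates a natural number system from $[\,]$, and, by induction, each of its numbers is a chain $t_1\subseteq t_2\subseteq\cdots$ of Ackermann orderings in which $|t_k|$ is the $k$th member of $I$.

Given an Ackermann ordering $l$, let $\Seg(l)$ list, in increasing order, the initial segments of $l$ (including $l$) whose lengths are in $I$. If $u$ and $v$ are consecutive entries, then, by (\ref{lex}), $\tau(u)$ and $v$ are initial segments of $\Lex(l)$ of the same length, and so are equal. Thus $\Seg(l)$ is a number. This also shows that $\tau$ takes each term $l_i$ of $\ACK_\varphi$ to the next, so the system it generates is $\ACK_\varphi$.

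\begin{theorem}[Mayberry and Pettigrew]\label{ackmain}
Every function $\varphi$ that is regular above some $\K$ is maximally powerful in $\ACK_\varphi$.
\end{theorem}
\emph{Proof}: Let $L$ be a number of length $k$, and let $l$ be its last term (or $[\,]$ if $L$ is empty). Let $(e,h)$ be the first stage with $e>|l|$. By Lemma \ref{stages}(a), $k\leq h$.\medskip

\noindent\textbf{Closure.} The ordering $\Lex^{\E}(l)$ has length at least $\max(\E,2^{|l|})\geq e$, so $\Lex^{\E+1}(l)$ has length at least $2^e$. Since $(2^e,\varphi(h))$ is a stage, the number $\Seg(\Lex^{\E+1}(l))$ has length at least $\varphi(h)\geq\varphi(k)$.\medskip

\noindent\textbf{Maximality.} We verify (D) with $\mathbf{d}=4$. Suppose that $k\geq\E$ and that $L$ extends to a number $[t_1,\cdots,t_j]$ with $j=\varphi^4(k)$. Either $h=\E$, or $h=\varphi(h^-)$ for a stage $(e^-,h^-)$ with $e^-\leq|l|$, in which case $h^-<k$. In both cases $h\leq\varphi(k)$, and so $\varphi^2(h)<j$. Since $(2^{2^e},\varphi^2(h))$ is a stage, Lemma \ref{stages}(a) gives
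\[
|t_j|\geq2^{2^e}>|\Lex^2(l)|.
\]
Both $t_j$ and $\Lex^2(l)$ are initial segments of $\Lex^2(t_j)$, so $\Lex^2(l)\subseteq t_j$. Hence, by (\ref{field}),
\[
t_1,\cdots,t_k\in\P^2(\Field(l))=\Field(\Lex^2(l))\subseteq\Field(t_j)\subseteq\TC(t_j),
\]
and the Descent Lemma applies. \hfill$\Box$\medskip

When $\varphi(x)=2^x$, every size is in $I$ and $\ACK_\varphi$ is the full Ackermann system $\ACK$. So the theorem that exponentiation is maximally powerful in $\ACK$, which is a preliminary in \cite{mp}, is here a special case.

\end{document}
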